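\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,ytableau,enumitem,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bl}{{\boldsymbol{l}}}
\newcommand{\bd}{{\boldsymbol{d}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\ytableausetup{centertableaux,boxsize=0.7em}
\allowdisplaybreaks

\title[Sum formulas of polynomial type]{Sum formulas of polynomial type for Schur multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

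\begin{document}

\begin{abstract}
We determine all skew shapes for which the sum of the Schur multiple zeta values of weight $w$ is given, uniformly in $w$, by a polynomial in Riemann zeta values. The connected ones form four infinite families of ribbons. In particular, a shape containing a $2\times2$ block never has such a sum formula. The proof expands the generating series of these sums in Hurwitz multiple zeta functions and decides when the expansion is symmetric. Finally, under the period conjecture, we show that the list stays the same when no uniformity in $w$ is required.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to classify the shapes whose sum formulas involve only Riemann zeta values. For an index $\bk=(k_1,\dots,k_r)$ with $k_r\ge2$, the multiple zeta value (MZV) and its star version are
\[
\zeta(\bk)=\sum_{0<m_1<\dots<m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}},\qquad
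\zeta^\star(\bk)=\sum_{0<m_1\le\dots\le m_r}\frac1{m_1^{k_1}\cdots m_r^{k_r}}.
\]
By the classical sum formulas \cite{G,H}, their sums over all such indices of weight $w$ and depth $r<w$ are $\zeta(w)$ and $\binom{w-1}{r-1}\zeta(w)$. The Schur MZVs of Nakasuji, Phuksuwan and Yamasaki \cite{NPY} contain these two kinds of values as the cases of a column and of a row. For a skew shape $\theta$, Bachmann, Kadota, Suzuki, Yamamoto and Yamasaki \cite{BKSYY} studied
\[
S_w(\theta)\coloneqq\sum_{\substack{\bk\text{ admissible of shape }\theta\\ \wt(\bk)=w}}\zeta(\bk).
\]
They speak of a sum formula of \emph{polynomial type} when $S_w(\theta)$ is a polynomial in Riemann zeta values. They proved such formulas for anti-hooks, for stairs of tread one, and for a class of ribbons with two corners \cite[Theorems 3.8, 3.9, 3.12]{BKSYY}. For other shapes, beginning with the $2\times2$ square, their formulas contain MZVs of higher depth. This leaves the question of which shapes have a sum formula of polynomial type.

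To state the answer, we describe ribbons as in \cite{BKSYY}. Start at the lower left with a row of $s_1\ge0$ boxes, and put at its right end the bottom of a column of $r_1$ boxes. Directly above this column begin a row of $s_2$ boxes, followed by a column of $r_2$ boxes, and so on up to $s_n,r_n$. All these numbers except $s_1$ are positive, and the $n$ corners are the bottoms of the $n$ columns. We put
\[
d_i\coloneqq r_i+s_{i+1}\quad(i<n),\qquad d_n\coloneqq r_n .
\]
For $i<n$, the number $d_i$ is the distance from the $i$-th corner to the next. Consider the following four families.
\begin{enumerate}[label=(\alph*)]
\item $d_1=\dots=d_n$, and $s_i=1$ for $i\ge3$.
\item $n\ge3$, $d_1=\dots=d_n=s_1+1$, $s_3=2$, and $s_i=1$ for $i\ge4$.
\item $n=2$ and $\{d_1,d_2\}=\{s_1,s_1+1\}$.
\item $s_i=r_i=1$ for all $i$.
\end{enumerate}
Here is one member of each:
\[
\text{(a)}\ \ydiagram{3+1,3+1,2+2,2+1,3,1}\qquad
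\text{(b)}\ \ydiagram{5+1,5+1,3+3,2+2,2+1,3}\qquad
\text{(c)}\ \ydiagram{4+1,2+3,3}\qquad
\text{(d)}\ \ydiagram{2+2,1+2,2}
\]
The three classes found in \cite{BKSYY} all belong to (a).

Let $\cP$ be the $\Q[t,t^{-1}]$-algebra generated by the numbers $\zeta(k)$ and the series $\sum_{k\ge2}k^j\zeta(k)t^k$ with $j\ge0$. We call a sum formula of polynomial type \emph{uniform} if $\sum_wS_w(\theta)t^w\in\cP$. This says that $S_w(\theta)$ is a fixed finite sum of expressions
\begin{equation}\label{eq:uniform}
\sum_{\substack{k_1,\dots,k_r\ge2\\ k_1+\dots+k_r=w-j}}f(k_1,\dots,k_r)\,\zeta(k_1)\cdots\zeta(k_r),
\end{equation}
where $f$ is a polynomial with coefficients in $\Q[\zeta(2),\zeta(3),\dots]$. We write $\psi$ for the digamma function.

\begin{thm}\label{thm:main}
For a skew shape $\theta$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each connected component of $\theta$ is a ribbon in one of the families \textup{(a)--(d)}.
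\item The shape $\theta$ has a uniform sum formula of polynomial type.
\item The series $\sum_wS_w(\theta)t^w$ is a polynomial over $\C(t)$ in $\psi(1-t),\psi'(1-t),\dots$.
\end{enumerate}
\end{thm}

Condition (iii) shows that no further shapes appear if we allow arbitrary complex coefficients in \eqref{eq:uniform} and discard finitely many weights. Among non-skew shapes only rows and columns occur. For the ribbon $\theta_n$ of type (d) with $n$ corners we will obtain
\begin{equation}\label{eq:zigzag}
1+\sum_{n\ge1}\sum_wS_w(\theta_n)t^wv^n=\prod_{m\ge1}\Bigl(1+\frac{vt^3}{m(m-t)^2}\Bigr)\Bigl(1-\frac{vt^3}{m^2(m-t)}\Bigr)^{-1}.
\end{equation}
For example, for $w\ge6$,
\[
2S_w\Bigl(\,\ydiagram{1+2,2}\,\Bigr)=\sum_{\substack{k,l\ge3\\k+l=w}}(k-1)(l-1)\zeta(k)\zeta(l)+\Bigl(w-5-\binom{w-3}3\Bigr)\zeta(w).
\]

Theorem \ref{thm:main} is unconditional. To exclude also formulas that vary arbitrarily with $w$, we use the \emph{period conjecture}, which asserts that the period map from motivic MZVs \cite{Br} to real numbers is injective.

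\begin{thm}\label{thm:fixed}
Assume the period conjecture. If $\theta$ does not satisfy \textup{(i)}, then $S_w(\theta)\notin\Q[\zeta(2),\zeta(3),\dots]$ for all sufficiently large $w$ of at least one parity.
\end{thm}

Our tool is a difference equation in $t$. Difference equations were applied to Ohno sums by Okuda and Ueno \cite{OU}, and to related finite sums by Hirose, Maesaka, Seki and Watanabe \cite{HMSW}. Ours comes from exchanging two factors of a rational matrix function, as in Borodin's isomonodromy transformations \cite{Bor}. It attaches a quasi-symmetric function to $\theta$, and (iii) holds exactly when this function is symmetric. For ribbons we decide this from the terms of highest weight. For all other connected shapes, we find a quantity that symmetry would force to vanish and whose leading term is a positive sum over $2\times2$ blocks.

The paper is organized as follows. Section \ref{sec:hurwitz} gives the expansion in Hurwitz multiple zeta functions. Ribbons are treated in Section \ref{sec:ribbons}. In Section \ref{sec:block} we consider diagrams with a $2\times2$ block and finish the proof of Theorem \ref{thm:main}. Theorem \ref{thm:fixed} is proved in Section \ref{sec:fixed}.

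\subsection{Notation and definition of Schur MZVs}
An \emph{index} is a possibly empty tuple $\bk=(k_1,\dots,k_r)$ of positive integers. It has weight $\wt(\bk)=\sum k_i$ and depth $\dep(\bk)=r$. We write $\{k\}^n$ for $n$ copies of $k$, and $[b^j]$ for the coefficient of $b^j$.

For partitions $\mu\subset\lambda$ we identify the shape $\theta=\lambda/\mu$ with its set of boxes $\{(i,j)\mid\mu_i<j\le\lambda_i\}$. Connectedness refers to common edges. A \emph{ribbon} is a connected shape without a $2\times2$ block. A \emph{corner} is a box of $\theta$ with no box of $\theta$ directly below it or directly to its right. A filling $\bk=(k_{ij})$ of $\theta$ by positive integers is \emph{admissible} if its entries at the corners are at least $2$, and its weight is the sum of its entries. Its Schur MZV is
\[
\zeta(\bk)\coloneqq\sum_{(m_{ij})}\prod_{(i,j)\in\theta}m_{ij}^{-k_{ij}},
\]
where $(m_{ij})$ runs over the semi-standard tableaux of shape $\theta$, so that $m_{ij}\le m_{i,j+1}$ and $m_{ij}<m_{i+1,j}$.

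Throughout, $z=-t$. If $\theta$ has $n$ corners, summing geometric series gives
\begin{equation}\label{eq:F}
F_\theta(z)\coloneqq z^n\sum_wS_w(\theta)t^{w-|\theta|-n}=\sum_{(m_{ij})}\prod_{(i,j)\in\theta}\frac1{m_{ij}+z}\prod_{\text{corners}}\frac z{m_{ij}} .
\end{equation}
This function is multiplicative over the connected components of $\theta$.

\section{Hurwitz multiple zeta functions}\label{sec:hurwitz}

Put $L_N=\sum_{m\le N}1/m$. As $N\to\infty$, the sum
\[
\sum_{0<m_1<\dots<m_r\le N}(m_1+z)^{-k_1}\cdots(m_r+z)^{-k_r}
\]
is a polynomial in $L_N$ up to $o(1)$. We denote its constant term by $H(\bk)=H(\bk;z)$. In particular $t^kH(k)=\sum_{w\ge2}\binom{w-1}{k-1}\zeta(w)t^w$, so the $H(k)$ generate the same $\C$-algebra as $\psi(1-t)$ and its derivatives. If
\[
M(\bk)=\sum_{i_1<\dots<i_r}\xi_{i_1}^{k_1}\cdots\xi_{i_r}^{k_r}
\]
is the monomial quasi-symmetric function, then $M(\bk)\mapsto H(\bk)$ is an algebra homomorphism. The next lemma is known (see Bouillot \cite{Bou}). We recall the proof, since we also need it for $k_r=1$.

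\begin{lemma}\label{lem:indep}
The functions $H(\bk)$ are linearly independent over $\C(z)$.
\end{lemma}

\begin{proof}
We have $H(k,\bl;z)=H(k,\bl;z+1)+(z+1)^{-k}H(\bl;z+1)$. Take a non-trivial relation $\sum c_\bk H(\bk)=0$ whose largest depth $r$ is minimal, with as few terms of depth $r$ as possible, one of them having coefficient $1$. Rewrite it in terms of the $H(\bk;z+1)$ and subtract its shift by $1$. By minimality the result is trivial. Hence the coefficients of depth $r$ are constant, and $c_\bl(z+1)-c_\bl(z)=\sum_kc_{(k,\bl)}(z+1)^{-k}$ when $\dep(\bl)=r-1$. The left side cannot have exactly one pole. So all $c_{(k,\bl)}$ vanish, a contradiction.
\end{proof}

We call $\sum c_\bk H(\bk)$, with $c_\bk\in\C(z)$, \emph{symmetric} if $c_\bk$ is invariant under permutations of $\bk$. The power sums generate the symmetric functions, so this is equivalent to being a polynomial over $\C(z)$ in the $H(k)$. Moreover, the quasi-symmetric functions form a polynomial ring over the symmetric functions \cite{MR}. Therefore
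\begin{equation}\label{eq:factor}
\text{a non-zero product is symmetric only if all its factors are symmetric.}
\end{equation}

The functions $x=1/(m+\xi^{-1})$ and $y=1/m$ satisfy $xy=\xi(y-x)$. Let $\cR_\xi$ be the quotient of $\Q[\xi,x,y]$ by this homogeneous relation. Its ideal $(x,y)$ is free over $\Q[\xi]$ with basis $x^a,y^a$ $(a\ge1)$. Let $\mathfrak n$ be a nilpotent algebra, or a complete positively graded one. By induction on the powers of $\mathfrak n$, each element of $1+\mathfrak n\otimes(x,y)$ factors uniquely as a series in $x$ times a series in $y$, both with constant term $1$.

We apply this to $\cN=\C\langle\!\langle X_1,X_2,\dots,Y_1,Y_2,\dots\rangle\!\rangle$, where $X_a$ and $Y_a$ have weight $a$. Put
\[
X(x)=1+\sum_{a\ge1}X_ax^a,\qquad Y(y)=1+\sum_{a\ge1}Y_ay^a,\qquad Z=X_1+Y_1 .
\]
Define a continuous algebra endomorphism $R_\xi$ of $\cN$ by
\begin{equation}\label{eq:R}
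Y(y)X(x)=(R_\xi X)(x)\,(R_\xi Y)(y).
\end{equation}
We have $R_0=\mathrm{id}$, and the coefficient of $\xi^k$ in $R_\xi$ raises weights by $k$. Comparing the coefficients of $1/m$ at $m=\infty$ gives $R_\xi Z=Z$. Adjoin a central formal variable $b$ of weight $1$, and define linear operators $T_k$ by
\[
T(\xi)f=f+\sum_{k\ge1}\xi^kT_kf\coloneqq X\Bigl(\frac\xi{1-b\xi}\Bigr)R_\xi f .
\]
Then $T_k$ raises weights by $k$. We write $T_\bk=T_{k_1}\cdots T_{k_r}$. For $\operatorname{Re}z>-1$ put
\begin{align*}
\Psi_N(z)&=\prod_{m=1}^NX\Bigl(\frac1{m+z-b}\Bigr)Y\Bigl(\frac1{m-b}\Bigr),\qquad
\Psi(z)=\lim_{N\to\infty}\Psi_N(z)e^{-L_NZ},\\
\T(z)&=\lim_{N\to\infty}\prod_{m=1}^NT\Bigl(\frac1{m+z}\Bigr)\cdot e^{-L_NT_1}=\sum_\bk H(\bk;z)T_\bk .
\end{align*}
Products are ordered from left to right. Limits and estimates are always taken in each weight separately. The limits exist locally uniformly, since the $m$-th factors are $1+Z/m+O(m^{-2})$ and $1+T_1/m+O(m^{-2})$.

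\begin{prop}\label{prop:expansion}
We have $\Psi(z)=\T(z)\Psi_\infty$ for a series $\Psi_\infty$ independent of $z$. Its constant term is $1$, and its coefficients are rational linear combinations of MZVs.
\end{prop}

\begin{proof}
Let $\xi=1/(z+1)$. Apply \eqref{eq:R} to each factor $Y$ of $\Psi_N(z)$ together with the factor $X$ following it. This gives
\[
\Psi_N(z)=\bigl(T(\xi)\Psi_{N-1}(z+1)\bigr)\,Y\Bigl(\frac1{N-b}\Bigr).
\]
As $R_\xi Z=Z$, we get $\Psi(z)=T(\xi)\Psi(z+1)$. Also $\T(z)=T(\xi)\T(z+1)$. Thus $\T(z)^{-1}\Psi(z)$ extends to an entire function of period $1$. For $\operatorname{Re}z\ge0$ the error terms in the $m$-th factors are $O((1+|z|)m^{-2})$, so this function has polynomial growth. It is therefore constant. The last assertion follows by putting $z=0$.
\end{proof}

We will use the proposition in the following way. Let $A$ be an upper unitriangular matrix whose off-diagonal entries lie in the ideal $(x,y)$ of $\cR_\eta[\eta^{-1}]$. Its factorization $A=(\pi X)(x)(\pi Y)(y)$ defines a homomorphism $\pi$ from $\cN$ to matrices over $\C[\eta^{\pm1}]$, which vanishes in large weight. Write $\langle\,\cdot\,\rangle$ for the upper right entry. If the last column of $\pi Z$ is zero, then for $\eta=1/z$
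\begin{equation}\label{eq:entry}
\Bigl\langle\prod_{m\ge1}A\Bigl(\frac1{m+z-b},\frac1{m-b}\Bigr)\Bigr\rangle=\langle\pi\Psi(z)\rangle=\sum_\bk\langle\pi T_\bk\Psi_\infty\rangle H(\bk;z).
\end{equation}

For a shape $\theta=\lambda/\mu$, index rows and columns by the partitions between $\mu$ and $\lambda$. Define $A_\theta$ by letting its $(\nu,\nu')$ entry be
\begin{equation}\label{eq:Atheta}
x^{|\nu'/\nu|-j}(y-x)^j
\end{equation}
if $\nu'/\nu$ is a horizontal strip containing exactly $j$ corners of $\theta$, and $0$ if it is not a horizontal strip. Then $\pi Z$ adds one box that is not a corner, so its last column is zero. By \eqref{eq:F}, the function \eqref{eq:entry} for $A_\theta$ and $b=0$ is $F_\theta$. In particular, condition (iii) of Theorem \ref{thm:main} says that $F_\theta$ is symmetric.

\section{Ribbons}\label{sec:ribbons}

\subsection{Preparation}
In \cite[Definition 3.1]{BKSYY}, the sums for ribbons are extended to sums $S_w\binom{s_1,\dots,s_n}{r_1,\dots,r_n}$ with arbitrary $s_i\ge0$. We normalize their generating series as
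\[
G\binom{s_1,\dots,s_n}{r_1,\dots,r_n}\coloneqq(-1)^{n+s_1+\dots+s_n}\sum_wS_w\binom{s_1,\dots,s_n}{r_1,\dots,r_n}t^{w-n},
\]
and write $G(\theta)$ in the case of a ribbon $\theta$. With $x=1/(m+z)$ and $y=1/m$ put
\begin{gather*}
u_d(m)\coloneqq\sum_{j=1}^dt^{j-1}y^j-x=-\sum_{w>d}\frac{t^{w-1}}{m^w},\\
[\sigma;d_1,\dots,d_l]\coloneqq z^\sigma[b^\sigma]\sum_{0<m_1<\dots<m_l}\prod_{i=1}^lu_{d_i}(m_i-b).
\end{gather*}
In this notation, \cite[Proposition 3.3 and Theorem 3.4]{BKSYY} state that
\begin{gather}
G\binom{\dots,s_i,\,s_{i+1}+1,\dots}{\dots,r_i-1,\,r_{i+1},\dots}=G\binom{s_1,\dots,s_n}{r_1,\dots,r_n}-G\binom{s_1,\dots,s_i}{r_1,\dots,r_i}G\binom{s_{i+1},\dots,s_n}{r_{i+1},\dots,r_n},\label{eq:ind}\\
G\binom{\sigma,0,\dots,0}{r_1,r_2,\dots,r_n}=[\sigma;r_1,\dots,r_n],\label{eq:s00}
\end{gather}
where $r_i\ge2$ in \eqref{eq:ind}.

Let $\theta$ be a ribbon and $\bd=(d_1,\dots,d_n)$. A \emph{cutting} consists of a set $I\subset\{1,\dots,n-1\}$ and integers $0\le\sigma_l<s_{l+1}$ for $l\in I$. It turns $[s_1;\bd]$ into a product of $|I|+1$ brackets, by making for each $l\in I$ the replacement
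\[
[\,\dots,d_l,d_{l+1},\dots]\ \longmapsto\ [\,\dots,d_l-\sigma_l]\,[\sigma_l;d_{l+1},\dots].
\]
Note that $d_l-\sigma_l\ge2$. Repeated use of \eqref{eq:ind}, followed by \eqref{eq:s00}, gives
\begin{equation}\label{eq:cut}
G(\theta)=\sum_{\text{cuttings}}(-1)^{|I|}\,(\text{product of brackets}).
\end{equation}

\subsection{Sum formulas of polynomial type}

\begin{thm}\label{thm:sufficient}
If $\theta$ belongs to one of the families \textup{(a)--(d)}, then $G(\theta)\in\cP$. For the family \textup{(d)}, formula \eqref{eq:zigzag} holds.
\end{thm}

\begin{proof}
By partial fractions, each convergent sum $\sum_mx^iy^j$ lies in $\cP$. Expressing elementary symmetric functions by power sums, we find $[\sigma;\{d\}^l]\in\cP$. For (a), only such brackets occur in \eqref{eq:cut}. For (b) and (c), the only other brackets that can occur are $[\sigma;\sigma,\sigma+1]$ and $[\sigma;\sigma+1,\sigma]$ with $\sigma=s_1\ge1$. Their sum lies in $\cP$ by the harmonic product, so it suffices to treat the first.

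For an index with last entry at least $2$, write $H(\bk;z)=\sum_lP_l(\bk)t^l$. Since $u_\sigma-u_{\sigma+1}=-t^\sigma y^{\sigma+1}$, we have
\begin{equation}\label{eq:sporadic}
[\sigma;\sigma,\sigma+1]-[\sigma;\sigma+1,\sigma+1]=(zt)^\sigma\sum_{k\ge\sigma+2}P_\sigma(\sigma+1,k)t^{k-1}.
\end{equation}
The depth two case of \cite[Proposition 2.1(i)]{BKSYY} reads
\[
P_\sigma(\sigma+1,k)=\sum_{j=0}^\sigma(-1)^jP_{\sigma-j}(\sigma+1)P_j(k)+(-1)^{\sigma+1}P_{k-1}(\sigma+1,\sigma+1).
\]
Here $P_j(k)=\binom{k+j-1}j\zeta(k+j)$. The numbers $P_{k-1}(\sigma+1,\sigma+1)$ are the coefficients of $\frac12\bigl(H(\sigma+1)^2-H(2\sigma+2)\bigr)$. Hence \eqref{eq:sporadic} lies in $\cP$.

For (d), put $p_m=t/(m-t)$ and $q_m=tp_m/m$. The series $\sum_wS_w(\theta_n)t^w$ is the sum of $\prod_ip_{m_{2i-1}}q_{m_{2i}}$ over $m_1\le m_2>m_3\le m_4>\dots\le m_{2n}$. Let $e_n$ and $h_n$ be the same sums over strictly and weakly increasing sequences, respectively. By inclusion and exclusion on the signs $>$, the left side of \eqref{eq:zigzag} is $1/\sum_nh_n(-v)^n$. The matrix $N_m=\left(\begin{smallmatrix}0&vp_m\\q_m&0\end{smallmatrix}\right)$ satisfies $(1-N_m)^{-1}=(1+N_m)/(1-vp_mq_m)$. Multiplying over $m$ and taking the upper left entry, we obtain a form of an identity of Muneta \cite{Mu}:
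\[
\sum_nh_nv^n=\sum_ne_nv^n\cdot\prod_m(1-vp_mq_m)^{-1}.
\]
Finally, \eqref{eq:s00} with $\sigma=0$ and all $r_i=2$ gives $\sum_ne_nv^n=\prod_m\bigl(1+\frac{vt^3}{m^2(m-t)}\bigr)$. This proves \eqref{eq:zigzag}, and taking its logarithm shows that $G(\theta_n)\in\cP$.
\end{proof}

\subsection{Rational parts}
Let $U_i$ be the matrix unit in position $(i-1,i)$, with rows and columns numbered $0,\dots,l$. We apply \eqref{eq:entry} to $A=1+\sum_iu_{d_i}U_i$, for which $\pi Z=0$. By homogeneity, $\langle\pi f\rangle\in\Q z^{k-l}$ for a word $f$ of weight $k$. Hence the coefficient of $H(\bk)$ in $[\sigma;d_1,\dots,d_l]$ lies in $z^{\wt(\bk)-l}\C[z]$. The term of degree $\wt(\bk)-l$ comes from the constant term of $\Psi_\infty$. We collect these terms in the \emph{rational part}
\[
\rho[\sigma;d_1,\dots,d_l]\coloneqq\sum_\bk[b^\sigma]\langle\pi T_\bk1\rangle\big|_{z=1}M(\bk).
\]
In the same way, for a linear combination $G$ of products of brackets with $n$ entries in total, $\rho(G)$ collects the coefficients of $z^{\wt(\bk)-n}H(\bk)$. The map $\rho$ is multiplicative, and $\rho(G)$ is symmetric whenever $G$ is.

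The \emph{size} of a bracket is $\sigma+\sum d_i$, and sizes add in products. Every term of \eqref{eq:cut} has size $|\theta|$. We let $\rho_j$ denote the homogeneous component of $\rho$ whose weight is the size minus $j$, and we call $j$ its \emph{defect}. Finally, $f\cdot(k)$ denotes the linear operation $M(\bk)\mapsto M(\bk,k)$.

\begin{lemma}\label{lem:lowest}
Let $\bd=(d_1,\dots,d_l)$ with $d_1,\dots,d_{l-1}\ge2$, and let $p=\min d_i$. Put $U=\sum_{d_i=p}U_i$ and $g(\xi)=1-\sum_i\xi^{d_i}U_i$, and define
\[
W(\bd)\coloneqq\bigl\langle\cdots g(\xi_2)g(\xi_1)\,U\,g(\xi_1)^{-1}g(\xi_2)^{-1}\cdots\bigr\rangle .
\]
Then $\rho_j[\sigma;\bd]=0$ for $j<p-1$, and $\rho_{p-1}[\sigma;\bd]=-W(\bd)\cdot(\sigma+1)$.
\end{lemma}

\begin{proof}
Rescale $U_i$ by $t^{1-d_i}$. Then $A$ becomes polynomial in $\eta=-1/t$, and the defect becomes the exponent of $\eta$ in $[b^\sigma]\langle\pi T_\bk1\rangle$. Since $xy\equiv0\bmod\eta$, we have
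\[
\pi Y\equiv1+\sum_iy^{d_i}U_i\pmod\eta,\qquad \pi X\equiv1-t^{1-p}xU\pmod{\eta^p}.
\]
For $\bk\ne\varnothing$, each word in $T_\bk1$ contains a letter $X_a$. Words with two such letters are mapped to $0$ modulo $\eta^p$; for $p=1$ this holds because $U=U_l$. So we need only the part linear in $X_1$, with $X_a=0$ for $a\ge2$.

To this order, the residue of \eqref{eq:R} at $m=-1/\xi$ gives $R_\xi X_1=Y(-\xi)X_1Y(-\xi)^{-1}$, and $R_\xi$ fixes the $Y_a$ modulo $X_1$. The linear part of $T(\xi_1)T(\xi_2)\cdots1$ is therefore
\[
\sum_{i\ge1}\frac{\xi_i}{1-b\xi_i}\,Y(-\xi_{i-1})\cdots Y(-\xi_1)\,X_1\,Y(-\xi_1)^{-1}\cdots Y(-\xi_{i-1})^{-1}.
\]
Undoing the rescaling and putting $z=1$ replaces $Y(-\xi)$ by $g(\xi)$ and $X_1$ by $-U$.
\end{proof}

Keeping $p$ fixed, we use the same definition of $W$ for all indices with entries $\ge p$. Call such an index \emph{mixed} if it contains $p$ and a larger entry. Call it \emph{minimal} if it is mixed and no proper prefix is mixed.

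\begin{lemma}\label{lem:W}
For the minimal indices we have
\[
W(a_1,\dots,a_q,p)=(-1)^qM(a_q,\dots,a_1),\qquad W(\{p\}^q,a)=(-1)^{q-1}M(a,\{p\}^{q-1}),
\]
where $a,a_i>p$ and $q\ge1$. If $\bd$ is mixed but not minimal, then $W(\bd)$ contains two terms $M(\bk)$ with different last entries.
\end{lemma}

\begin{proof}
We have $W(p)=1$. Every other non-mixed index has $W=0$, because then $U$ is zero or commutes with $g$. Write $\bd^-$ for $\bd$ without its first entry. Expanding the outermost conjugation shows that the terms of $W(\bd)$ with last entry $k$ add up to
\begin{equation}\label{eq:Wrec}
\bigl(W(\bl)-W(\bl')\bigr)\cdot(k).
\end{equation}
Here $\bl$ and $\bl'$ are the prefixes of $\bd$ and of $\bd^-$ of weight $\wt(\bd)-k$, and a term is omitted if the prefix does not exist. The two formulas follow by induction.

We prove the last assertion by induction on the depth. Let $\bl$ be the minimal prefix of $\bd$, and let $k=\wt(\bd)-\wt(\bl)>0$. Suppose that \eqref{eq:Wrec} vanishes, so that $W(\bl')=W(\bl)$. Then $\bl'$ is minimal by induction. As $\bl^-$ is a proper prefix of $\bl'$, it is not mixed, and so $\bl=(a,p)$ or $(p,a)$. The formulas now force $\bl'=\bl$. This is impossible, since their first entries differ. Hence $k$ occurs as a last entry.

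If $\bl=(p,a)$, then $k+a$ also occurs: the corresponding prefix of $\bd$ is $(p)$, and $\bd^-$ has none. Otherwise $k+d_1$ occurs. Indeed, the corresponding prefix of $\bd^-$ is $\bl^-$, and $W(\bl^-)\ne0$. That of $\bd$, if it exists, is a proper prefix of $\bl$ different from $(p)$.
\end{proof}

We also need the terms of largest depth. We put $[\sigma;\varnothing]=\delta_{\sigma,0}$, and we regard a bracket as zero if $\sigma<0$ or some $d_i\le0$.

\begin{lemma}\label{lem:top}
Let $e\ge0$ and $\dep(\bk)=l-1$. The coefficient of $M(e+1,\bk)$ in $\rho[\sigma;d_1,\dots,d_l]$ equals that of $M(\bk)$ in the rational part of
\[
-[\sigma-e;d_2,\dots,d_l]+\sum_{i=1}^{l-1}\bigl([\sigma;\dots,d_{i+1}-e,\dots]-[\sigma;\dots,d_i-e,\dots]\bigr),
\]
where the displayed entry replaces the pair $d_i,d_{i+1}$.
\end{lemma}

\begin{proof}
Each $T_k$ increases the length of words, and $\pi$ kills words of length greater than $l$. So only the parts that increase the length by exactly one matter, and $\pi$ may be computed from the partial fractions of $A$. Left multiplication by $X$ removes the first letter with the factor $-b^e$, which gives the first term. Modulo words of length $3$, \eqref{eq:R} reads $R_\xi(X+Y)=X+Y+[Y,X]$. Thus $R_\xi$ replaces two adjacent letters $u_d,u_{d'}$ by $x(u_{d'}+x)-x(u_d+x)$, computed in $\cR_\xi$. From $xy^j=\xi(y^j-xy^{j-1})$ we obtain $[\xi^{e+1}]\,x(u_d+x)=z^eu_{d-e}$, read as $0$ for $d\le e$. This gives the remaining terms.
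\end{proof}

\subsection{The remaining ribbons}

\begin{prop}\label{prop:nonconstant}
Let $\theta$ be a ribbon whose $d_i$ are not all equal, and let $p=\min d_i$. Then $\rho_jG(\theta)=0$ for $j<p-1$, and
\[
\rho_{p-1}G(\theta)=-W(\bd)\cdot(s_1+1)\ne0 .
\]
If $\rho_{p-1}G(\theta)$ and $\rho_pG(\theta)$ are both symmetric, then $\theta$ belongs to \textup{(c)} or \textup{(d)}.
\end{prop}

\begin{proof}
Consider a term of \eqref{eq:cut}. By Lemma \ref{lem:lowest}, its last bracket has only defects $\ge p-1$, and each other bracket has only defects $\ge1$. Together with Lemma \ref{lem:W} this proves the first assertion.

Put $a=s_1+1$. Every term of $\rho_{p-1}G(\theta)$ ends in $a$. If this function is symmetric, it is a multiple of some $M(a,\dots,a)$. By Lemma \ref{lem:W}, we then have $\bd=(p,a)$ or $\bd=(\{a\}^{n-1},p)$, with $p<a$.

Let $n=2$. The terms of \eqref{eq:cut} with a cut are symmetric. By Lemma \ref{lem:top}, the depth two part of $\rho[s_1;\bd]$ is a symmetric function plus $\pm\sum_{k=p+1}^aM(k,a)$. If $p\le a-2$, the term $M(a-1,a)$ shows that $\rho_pG(\theta)$ is not symmetric. Hence $p=a-1$, which is (c).

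Let $n\ge3$. If $a=2$, we are in (d). Suppose that $a\ge3$. For a quasi-symmetric function $f$, let $\Delta f$ be its coefficient of $M(\{a\}^{n-2},a-1,a)$ minus its coefficient of $M(\{a\}^{n-1},a-1)$. Both indices have defect $p$, so it suffices to show $\Delta\rho G(\theta)\ne0$.

For the uncut term we apply Lemma \ref{lem:top} $n-2$ times with $e=a-1=s_1$. The first term of that lemma never contributes: it leaves $\sigma=0$, which would force the last entry of the index to be $1$. The terms from pairs $a,a$ cancel. We are left with $(-1)^n[a-1;a,1]$, in whose rational part $M(a-1,a)$ and $M(a,a-1)$ have coefficients $1$ and $0$. So the uncut term contributes $(-1)^n$.

Any other term contributing in defect $p$ has exactly one cut $l$, with $d_l-\sigma_l=2$. By Lemmas \ref{lem:lowest} and \ref{lem:W} its contribution is
\[
-(-1)^n\Delta\bigl(M(\{a\}^l)\,M(\{a\}^{n-l-1},a-1)\bigr)=(-1)^n\Bigl(\binom{n-1}{n-l-1}-\binom{n-2}{n-l-1}\Bigr).
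\]
Therefore $(-1)^n\Delta\rho G(\theta)\ge1$.
\end{proof}

\begin{thm}\label{thm:ribbons}
If $\theta$ is a ribbon and $G(\theta)$ is symmetric, then $\theta$ belongs to one of the families \textup{(a)--(d)}.
\end{thm}

\begin{proof}
By Proposition \ref{prop:nonconstant} we may assume $\bd=(\{a\}^n)$. Sort the cuttings by their last cut with $\sigma_l\ge1$. This gives
\begin{equation}\label{eq:lastcut}
G(\theta)=G_0-\sum_{l=1}^{n-1}\sum_{\sigma=1}^{s_{l+1}-1}G(\theta_{l,\sigma})\,Q_{l,\sigma}.
\end{equation}
Here $\theta_{l,\sigma}$ is the ribbon with rows $s_1,\dots,s_l$ and with $\bd=(\{a\}^{l-1},a-\sigma)$. The series $G_0$ and $Q_{l,\sigma}$ belong to ribbons of type (a), so they are symmetric. Summing over the cuts with parameter $0$ gives
\[
Q_{l,\sigma}=z^\sigma[b^\sigma v^{n-l}]\exp\Bigl(\sum_{j\ge1}\frac{(-1)^{j-1}v^j}j\sum_{m\ge1}\bigl(u_a(m-b)^j-u_a(m)^j\bigr)\Bigr).
\]
The highest power of $x$ in the partial fractions of $u_a^j$ is $(-x)^j$. Hence $Q_{l,\sigma}$ involves only weights $\le n-l+\sigma$. Its part of that weight is $z^\sigma$ times a rational polynomial in the $H(k)$ with non-zero linear term. So the lowest defect in $Q_{l,\sigma}$ is exactly $(n-l)(a-1)$. The term $(l,\sigma)$ of \eqref{eq:lastcut} thus has lowest defect
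\[
j(l,\sigma)=(a-\sigma-1)+(n-l)(a-1),\qquad\text{where }a-\sigma\ge2 .
\]

Suppose that $\theta$ is not in (a). Let $l\ge2$ be maximal with $s_{l+1}\ge2$, and put $\sigma=s_{l+1}-1$ and $j=j(l,\sigma)$. The term $(l,\sigma-1)$, if present, has lowest defect $j+1$. All remaining terms have lowest defect at least $j+2$.

The component of defect $j$ of $\rho(G(\theta)-G_0)$ is symmetric. By \eqref{eq:factor}, so is the lowest component $\pm M(\{a\}^{l-1},s_1+1)$ of $\rho G(\theta_{l,\sigma})$. Hence $s_1=a-1$, and the lowest component of the term $(l,\sigma-1)$ is symmetric too. Looking at defect $j+1$ and using \eqref{eq:factor} again, we find that $\rho_{a-\sigma}G(\theta_{l,\sigma})$ is symmetric. By Proposition \ref{prop:nonconstant} and $a-\sigma\ge2$, the ribbon $\theta_{l,\sigma}$ is in (c). This means $l=2$ and $\sigma=1$, so $\theta$ is in (b).
\end{proof}

\section{Diagrams with a \texorpdfstring{$2\times2$}{2x2} block}\label{sec:block}

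\begin{thm}\label{thm:block}
If $\theta=\lambda/\mu$ is connected and contains a $2\times2$ block, then $F_\theta$ is not symmetric.
\end{thm}

In this section $b=0$, and $\pi$ is attached to the matrix $A_\theta$ of \eqref{eq:Atheta}, so it is polynomial in $\eta$. If $F_\theta$ is symmetric, then the polynomials $\langle\pi T_\bk\Psi_\infty\rangle\in\C[\eta]$ are invariant under permutations of $\bk$. Consequently
\begin{equation}\label{eq:test}
\bigl\langle\pi\,[T_1,\T(z)]\Psi_\infty\bigr\rangle=0,
\end{equation}
where $\eta$ and $z$ are now \emph{independent} variables. We will show that the coefficient of $\eta$ on the left is positive for large real $z$.

Modulo $\xi^2$ we have in $\cR_\xi$
\begin{equation}\label{eq:firstorder}
x^iy^j\equiv\xi(\delta_{i,1}y^j-\delta_{j,1}x^i)\qquad(i,j\ge1).
\end{equation}
Hence $R_\xi X\equiv X+\xi[X,Y_1]$ and $R_\xi Y\equiv Y+\xi[Y,X_1]$. Define a derivation $\partial$ of $\cN$ by $\partial X_a=[X_1,X_a]$ and $\partial Y_a=[Y_1,Y_a]$. Then
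\[
T_1f=\partial f-Y_1f+fZ .
\]
Next, expand $R_\xi Y=(R_\xi X)^{-1}YX$ in powers of $m=1/y$, using $x=\xi-\xi^2m+O(\xi^3)$. We obtain $X(\xi)(R_\xi Y)(y)X(\xi)^{-1}=Y(y)+\xi^2E(y)+O(\xi^3)$, where
\[
E(y)=\sum_{a\ge1}E_ay^a\coloneqq y^{-1}[X_1,Y(y)]-[X_1,Y_1]Y(y).
\]
In other words,
\begin{equation}\label{eq:TY}
T_1(Y_af)=Y_aT_1f,\qquad T_2(Y_af)=Y_aT_2f+E_af .
\end{equation}
Let $\cJ$ be the closed right ideal generated by the elements $f\,\partial Y_a$ and $f\,\partial^jE_a$, where $j\ge0$ and $f$ is a word in $Y_1,Y_2,\dots$. It is stable under $T_1$.

We will estimate nested sums as $z\to+\infty$. Put $x_m=1/(m+z)$, $y_m=1/m$ and $N=\lfloor z^3\rfloor$, and fix a small $\eps>0$. Stopping the limits that define $\Psi$ and $\T$ at this $N$ causes an error $O(z^{-2+\eps})$. A nested sum up to $N$ whose factors are at most $y_m$ is $O(z^\eps)$. We reduce to this case by means of
\begin{equation}\label{eq:ineq}
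x_m\le1/z,\qquad x_m\le y_m,\qquad y_{m'}\le y_m\quad(m\le m').
\end{equation}

\begin{lemma}\label{lem:commutator}
We have $[T_1,\T(z)]\Psi_\infty\in\partial\Psi(z)+\cJ+O(z^{-2+\eps})$.
\end{lemma}

\begin{proof}
By \eqref{eq:ineq}, $H(\bk;z)=O(z^{-e+\eps})$ with $e=\min(2,\wt(\bk)-\dep(\bk))$. So, within the allowed error, $\T(z)$ involves only the operators $T_1^i$ and $T_1^iT_2T_1^j$.

Let $\cN_0$ be the closed span of the products of a word in $Y_1,Y_2,\dots$ with a word in $X_1,Y_1$, in this order. It is stable under $T_1$ and under right multiplication by $Z$. Any other word has a letter of weight $\ge2$ at or after its first letter $X_a$. By \eqref{eq:ineq}, its coefficient in $\Psi_N(z)$ is $O(z^{-1+\eps})$. Thus $\Psi_\infty=\T(z)^{-1}\Psi(z)\in\cN_0+O(z^{-1+\eps})$, and so $\Psi_\infty\in\cN_0$. It follows that $\partial\Psi_\infty$ is a sum of terms $f(\partial Y_a)f'$ with $f$ a word in $Y_1,Y_2,\dots$.

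Right multiplication by $Z$ commutes with every $T_k$. Therefore
\[
[T_1,\T]\Psi_\infty=\partial\Psi-\T\,\partial\Psi_\infty+\bigl(\T(Y_1\Psi_\infty)-Y_1\T\Psi_\infty\bigr).
\]
If $\T$ is replaced by $T_1^i$ or $T_1^iT_2T_1^j$, then the last two terms lie in $\cJ$ by \eqref{eq:TY}.
\end{proof}

We now compute $\pi$ modulo $\eta^2$. Matrices act from the right on the row vectors $e_\nu$ by adding boxes, so products are read from left to right. ``Corner'' always means corner of $\theta$. For a corner $c$, let $c^\uparrow$ and $c^\leftarrow$ be its upper and left neighbors, when these lie in $\theta$. We use the following matrices.
\begin{itemize}
\item $C$ adds a corner, and $B=\pi Z$ adds any other box.
\item $V$ adds a domino $\{c^\uparrow,c\}$, and $V'$ adds a domino $\{c^\leftarrow,c\}$.
\item $h(x)=\sum_{a\ge0}h_ax^a$ adds a horizontal strip, with a factor $x$ for each box and a factor $-1$ for each corner.
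\item $V(x)=\sum_{a\ge1}V_ax^a$ is the sum over $c$ of the matrices that add a strip containing $c^\uparrow$, weighted as in $h(x)$, and then add $c$.
\end{itemize}
Thus $h_1=B-C$ and $V_1=V$. The $h_a$ commute, because skew Schur functions are symmetric.

The product $h(x)e^{yC}$ adds a horizontal strip and then a set of corners. It exceeds $A_\theta$ by the terms in which the strip contains $c^\uparrow$ for one of these corners $c$. By \eqref{eq:firstorder}, these terms add up to $\eta(yVe^{yC}-V(x))$ modulo $\eta^2$. Hence
\begin{equation}\label{eq:pi}
\pi X\equiv h(x)+\eta V(x),\qquad \pi Y\equiv(1-\eta yV)e^{yC}\pmod{\eta^2}.
\end{equation}

\begin{lemma}\label{lem:J}
Modulo $\eta^2$ we have $\pi\partial Y_a\equiv0$ and $e_\mu\,\pi\cJ\equiv0$.
\end{lemma}

\begin{proof}
Let $K$ add a hook of shape $(2,1)$ whose two ends are corners. Comparing the possible orders of adding boxes gives
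\[
[B,C]=V+V',\qquad[V,C]=[V',C]=K,\qquad[K,C]=0 .
\]
So $[V,e^{yC}]=yKe^{yC}$ and $[B,e^{yC}]=\bigl(y(V+V')-y^2K\bigr)e^{yC}$. By \eqref{eq:pi} we have $\pi Y_1\equiv C-\eta V$, and the first identity gives $[\pi Y_1,\pi Y]\equiv0$. Hence $\pi\partial^jY_a\equiv0$ and $\pi\partial^jE_a\equiv0$ for $j\ge1$. With $\pi X_1=B-\pi Y_1$, the second identity gives
\[
\pi E(y)\equiv\bigl(-y(1-\eta yV)K+\eta y[V',V]\bigr)e^{yC}.
\]

Call $e_\nu$ \emph{good} if $\lambda/\nu$ is connected and contains a $2\times2$ block. Let $e_\nu$ be good. Then $e_\nu C=0$, since $\lambda/\nu$ has no isolated box. A domino added by $V$ must be the entire first column of $\lambda/\nu$, and one added by $V'$ must be its entire top row. Neither meets a $2\times2$ block, so $e_\nu V$ and $e_\nu V'$ are good or zero. If the first domino met the top row, or the second met the first column, then $\lambda/\nu$ would be a hook. Hence $e_\nu[V',V]=0$. Also $e_\nu K=e_\nu[V,C]=0$. So, modulo $\eta^2$, the span of the good vectors is stable under all $\pi Y_a$ and is killed by all $\pi E_a$. It contains $e_\mu$.
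\end{proof}

\begin{lemma}\label{lem:Gamma}
We have $\pi\partial X\equiv\eta\,\Gamma(x)\bmod\eta^2$, where $\Gamma(x)=\sum_{a\ge2}\Gamma_ax^a$. The matrix $\Gamma_2$ adds, with coefficient $1$, a $2\times2$ block whose lower right box is a corner.
\end{lemma}

\begin{proof}
By \eqref{eq:pi}, $\Gamma(x)=[h_1,V(x)]+[V_1,h(x)]$. Thus $\Gamma_1=0$ and
\[
\Gamma_2=(h_1V_2+V_1h_2)-(h_2V_1+V_2h_1).
\]
Fix a skew shape of four boxes containing $c$ and $c^\uparrow$, and let $\kappa$ be this shape without $c$. Consider the semi-standard fillings of $\kappa$, with the extra condition that the entry of $c^\leftarrow$ is at most that of $c^\uparrow$ if $c^\leftarrow\in\kappa$. Apart from the signs of the corners in $\kappa$, the contribution of $c$ to $\Gamma_2$ is the number of such fillings by $1,2,2$ minus the number by $1,1,2$.

If $c^\leftarrow\notin\kappa$, the two numbers agree by the symmetry of skew Schur functions. Let $\kappa=\{c^\uparrow,c^\leftarrow,o\}$. If $o$ does not complete the $2\times2$ block, move the component of $c^\leftarrow$ in $\kappa$ so that $c^\leftarrow$ lies directly to the left of $c^\uparrow$. We get a row, the shape $(2,1)$, the shape $(2,2)/(1)$, or a domino together with an unconstrained box. Our fillings are exactly the semi-standard fillings of this shape, so the two numbers agree again. If $o$ completes the block, the entries must satisfy $o<c^\leftarrow\le c^\uparrow$. The two numbers are then $1$ and $0$, and $\kappa$ contains no corner.
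\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Suppose that \eqref{eq:test} holds, and put $A_m=h(x_m)e^{y_mC}$. Take the coefficient of $\eta$. Since $\partial Z=0$ and the last column of $B$ is zero, the three lemmas give
\begin{equation}\label{eq:final}
\sum_{m=1}^N\bigl\langle A_1\cdots A_{m-1}\,\Gamma(x_m)e^{y_mC}\,A_{m+1}\cdots A_N\bigr\rangle=O(z^{-2+\eps}).
\end{equation}
Expand the left side into nested sums of monomials. Since $e_\mu C=0$, the first non-constant monomial in each term is divisible by $x$. The monomial coming from $\Gamma(x)e^{yC}$ is divisible by $x^2$.

Suppose that the latter has degree $\ge3$, or that another monomial has degree $\ge2$. Bound by $1/z$ one factor $x$ of the first monomial and one further factor $x$ of $\Gamma$. Bound all other factors $x$ by $y$. If the first monomial is left without a factor, move a spare factor $y$ to it by \eqref{eq:ineq}. This shows that the term is $O(z^{-2+\eps})$.

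We may therefore replace $A_m$ by $1+x_mB+(y_m-x_m)C$, and $\Gamma(x_m)e^{y_mC}$ by $x_m^2\Gamma_2$. Now all terms are non-negative. A $2\times2$ block of $\theta$ can be moved down or to the right inside $\theta$ until its lower right box is a corner. This block is convex in the partial order of the boxes. So there is a chain from $\mu$ to $\lambda$ that adds the block in one step and the other boxes one at a time. Place its $|\theta|-3$ steps at integers in $[z,2z]$, where $x_m$ and $y_m-x_m$ are at least $1/(6z)$. These terms alone contribute
\[
\gg z^{|\theta|-3}\cdot z^{-(|\theta|-4)}\cdot z^{-2}=z^{-1},
\]
which contradicts \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:sufficient} and multiplicativity over components show that (i) implies (ii). Clearly (ii) implies (iii). If (iii) holds, then $F_\theta$ is symmetric. By \eqref{eq:factor}, the same is true for each component of $\theta$. Each component is a ribbon by Theorem \ref{thm:block}, and it belongs to (a)--(d) by Theorem \ref{thm:ribbons}.
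\end{proof}

\section{Fixed weight}\label{sec:fixed}

We recall the infinitesimal coaction from \cite{Br}. For odd $j\ge3$, choose a linear form $\ell_j$ on the motivic MZVs of weight $j$ that kills products and takes the value $1$ at $\zeta(j)$. There is a derivation $D_j$ of the algebra of motivic MZVs, given on iterated integrals by
\[
D_jI(a_0;a_1,\dots,a_w;a_{w+1})=\sum_{i=0}^{w-j}\ell_j\bigl(I(a_i;\dots;a_{i+j+1})\bigr)\,I(a_0;\dots,a_i,a_{i+j+1},\dots;a_{w+1}).
\]
It vanishes in weights less than $j$, and $D_j\zeta(k)=\delta_{j,k}$. In particular, the $D_j$ commute on $\Q[\zeta(2),\zeta(3),\dots]$. Under the period conjecture they act on real MZVs, and we apply them to Laurent series in $t$ coefficient by coefficient.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We first claim that, for odd $j>\wt(\bk)$,
\begin{equation}\label{eq:Dj}
D_jH(k_1,\dots,k_r)\equiv\binom{j-1}{k_1-1}t^{j-k_1}H(k_2,\dots,k_r)
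\end{equation}
modulo the $\Q[t]$-span of the $H(\bl)$ with $\dep(\bl)\le r-2$ and $\wt(\bl)\le\wt(\bk)$. For $k_r\ge2$, the coefficient of $z^l$ in $H(\bk)$ is the regularized iterated integral
\[
I(0;\{0\}^l,1,\{0\}^{k_1-1},\dots,1,\{0\}^{k_r-1};1)
\]
of the forms $du/u$ and $du/(1-u)$. A subword of length $j$ begins among the initial zeros, so it is preceded by a $0$. It contributes only if it is followed by a $1$. The quotient then has the index $(k_{i+1},\dots,k_r)$ for some $i\ge1$, and $i=1$ gives \eqref{eq:Dj}. The case $\bk=(1)$ is immediate. Both sides of \eqref{eq:Dj} are derivations modulo lower depth. As $H(1)$ and the $H(\bk)$ with $k_r\ge2$ generate the depth-graded algebra, the claim follows.

By Proposition \ref{prop:expansion} and \eqref{eq:entry}, we have $F_\theta=\sum c_\bk H(\bk)$, where the $c_\bk$ are Laurent polynomials whose coefficients are combinations of MZVs. These are killed by $D_j$ for all large $j$. By Theorem \ref{thm:main} there is a largest depth $r\ge2$ in which the $c_\bk$ are not symmetric. Let $F'$ be the part of $F_\theta$ of depth at most $r$. Then $F_\theta-F'$ is a polynomial in the $H(k)$ and the $c_\bk$, so the $D_j$ with large $j$ may be applied to it in any order. On the other hand, for large odd $j_1,\dots,j_r$, \eqref{eq:Dj} gives
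\[
D_{j_r}\cdots D_{j_1}F'=t^{j_1+\dots+j_r}\sum_{\dep(\bk)=r}c_\bk t^{-\wt(\bk)}\prod_{i=1}^r\binom{j_i-1}{k_i-1}.
\]
For some $e$, the coefficient of $t^e$ in the last sum is a non-symmetric polynomial $f(j_1,\dots,j_r)$. Choose a permutation $\tau$ with $f-f^\tau\ne0$. This polynomial vanishes identically on only finitely many hyperplanes $\sum j_i=J$. Hence, for every large $J\equiv r\bmod2$, it is non-zero at some tuple of large odd integers with sum $J$. The $D_j$ then fail to commute on the coefficient of $t^{J+e}$ in $F_\theta$. By \eqref{eq:F} this coefficient is $\pm S_{J+e+|\theta|}(\theta)$, which is therefore not a polynomial in Riemann zeta values.
\end{proof}

\begin{remark}
The restriction to one parity cannot be removed. For a ribbon with two corners, \eqref{eq:cut} expresses $S_w$ by MZVs of depth at most $2$. By Euler's reduction of double zeta values, it is a polynomial in Riemann zeta values for every odd $w$.
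\end{remark}

\end{document}
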